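# A rank-counting proof of Cartier duality for two-dimensional Kummer–Artin–Schreier–Witt type kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amano identified the Cartier dual of the kernel $N$ of a two-dimensional Kummer–Artin–Schreier–Witt type isogeny with the kernel $M$ of a map between two quotients of $W^2$. We give a short proof of his theorem, in the same generality and with the same explicit isomorphism. The identities needed to define $M\to N^D$ are checked on two test vectors. The map is an isomorphism because it is injective modulo a nilpotent ideal and both sides are finite free of the same rank. The proof uses no cohomology and no classification of the characters of a formal group.

## 1. Introduction

**Known results.** Let $\mathcal G^{(\lambda)}$ be the group scheme with law $X+\tilde X+\lambda X\tilde X$. In characteristic $p$, Amano [A1] described the Cartier duals of its Frobenius kernels by truncated Witt vectors. Aki and Amano [AA] treated dimension two, and Aki [Ak] higher dimensions. One-dimensional results over $\mathbb Z/p^n$-algebras are in [A2], corrected in [A3]. The strongest two-dimensional result is [A, Theorem 1.5], restated in Section 2.

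The only proof of that theorem known to me is the one in [A]. It applies the five lemma to two long exact sequences, and it needs:

- Sekiguchi and Suwa's computation of the characters and the Hochschild group $H^2_0$ of two-dimensional formal groups [SS2, Theorem 5.1];
- fppf exactness of the completed isogeny;
- vanishing of the fppf cohomology of $W$, proved with derived inverse limits;
- triviality of certain formal torsors, and a description of the boundary map by cocycles.

**What is new.** The theorem is Amano's. The proof is new, and it replaces the four inputs above by two observations.

1. Over a domain of characteristic zero, a homomorphism from $W^2$ to Witt vectors or to power series factors through the Sekiguchi–Suwa operator as soon as it kills two explicit vectors (Lemma 3). This produces all the auxiliary objects at once.
2. The two quotients of $W^2$ are affine spaces. Modulo a nilpotent ideal, $M$ is defined by a triangular system of $2l$ monic equations of degree $p$. So $M$ is finite free of the same rank as $N$, and surjectivity of $M\to N^D$ follows from injectivity.

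Beyond basic facts on Witt vectors and Cartier duals, we use two quoted results. One is the integrality of the deformed Artin–Hasse series, which is needed to state the theorem. The other is that a finite monomorphism of schemes is a closed immersion [EGA, 18.12.6].

**Borrowed ideas.** The reduction of the diagonal operators to $V^l$ (Lemmas 1 and 4) and the descent of identities and integrality along $F-[\lambda^{p-1}]$ occur in [A]. Lemma 2 is a weak form of the faithful flatness in [SS1, Corollary 1.8]. Section 6 condenses calculations from [SS2, §4] and [A, §5.1]. All of these are proved here. Proving a duality by comparing orders is a classical device.

## 2. The theorem

Fix a prime $p$ and integers $l\ge1$ and $j$, and put $q=p^l$. Base rings are commutative $\mathbb Z_{(p)}$-algebras.

### Witt vectors and exponentials

We write $W$ for the $p$-typical Witt vectors, $\Phi_k$ for the ghost components, and $F$, $V$, $[\,\cdot\,]$ for Frobenius, Verschiebung and Teichmüller lift. The letters $x,z,w$ denote tuples of Witt vectors, with entries $x_i,z_i,w_i$. The ring $R[x]$ is the polynomial ring in all the Witt coordinates of $x$.

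For a scalar $\lambda$ and a Witt vector $\alpha=(\alpha_0,\alpha_1,\dots)$, put
$$F^{(\lambda)}=F-[\lambda^{p-1}],\qquad T_\alpha\xi=\sum_{k\ge0}V^k([\alpha_k]\xi),\qquad \lambda.\alpha=(\lambda\alpha_0,\lambda\alpha_1,\dots).$$
Then
$$F^{(\lambda)}[\lambda]=0,\qquad T_\alpha[\lambda]=\lambda.\alpha. \tag{1}$$

The deformed Artin–Hasse series is
$$E_p(\xi,\lambda;X)=\prod_{r\ge0}\bigl(1+(\lambda X)^{p^r}\bigr)^{\beta_r^\lambda(\xi)}, \tag{2}$$
where $\beta_0^\lambda(\xi)=\xi_0/\lambda$ and $\beta_r^\lambda(\xi)=\Phi_{r-1}(F^{(\lambda)}\xi)/(p^r\lambda^{p^r})$ for $r\ge1$. Its coefficients lie in $\mathbb Z_{(p)}[\lambda,\xi_0,\xi_1,\dots]$ by [SS1, Corollary 2.5], so it is defined over every base ring.

By (2), the series turns sums in $\xi$ into products, begins with $1+\xi_0X$, and satisfies
$$E_p([\lambda],\lambda;X)=1+\lambda X,\qquad E_p(V\xi,\lambda;X)=E_p(\xi,\lambda^p;X^p). \tag{3}$$
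If $\xi_k$ is the first nonzero coordinate of $\xi$, the series therefore begins with $1+\xi_kX^{p^k}$. Hence
$$E_p(\xi,\lambda;X)\equiv1 \pmod{X^q}\quad\Longrightarrow\quad \xi_0=\dots=\xi_{l-1}=0. \tag{4}$$

### The isogeny

Let $A$ be a ring, let $\lambda_1,\lambda_2\in A$ be nonzero divisors, and put $\mu_i=\lambda_i^q$. Suppose given elements $\nu_{i,k}\in A$, for $i=1,2$ and $0\le k<l$, and vectors $u,v,a_1,a_2,b,b',c\in W(A)$, such that
$$\begin{gathered}
p^{l-k}=\nu_{i,k}\lambda_i^{q-p^k},\qquad q[\lambda_i]=\mu_i.a_i,\\
F^{(\lambda_1)}u=\lambda_2.b,\qquad F^{(\mu_1)}v=\mu_2.b',\qquad qu-j[\lambda_1]-T_{a_1}v=\mu_2.c .
\end{gathered}\tag{5}$$
The existence of the $a_i$ is automatic, by Lemma 1.

Put $D=E_p(u,\lambda_1;X)$ and $D'=E_p(v,\mu_1;X)$. Suppose also given polynomials $D_0,D_0'\in A[X]$ with constant term $1$ that are congruent to $D,D'$ modulo $\mu_2$.

This covers the setting of [A], where $u,v$ are called $\boldsymbol u^\#,\widetilde{\boldsymbol v}$. There one assumes further that $\lambda_1$ is nilpotent modulo $\lambda_2$ and that $u,v$ reduce to elements of $\widehat W(A/\mu_2)$. These assumptions guarantee that $D_0,D_0'$ exist, and we have no other use for them.

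Let
$$\mathcal E=\operatorname{Spec}A[X,Y_0,\chi_1^{-1},\chi_2^{-1}],\qquad \chi_1=1+\lambda_1X,\qquad \chi_2=D_0+\lambda_2Y_0,$$
with the group law for which $\chi_1,\chi_2$ are characters [SS1, MRT]. Define $\mathcal E',\chi_1',\chi_2'$ in the same way from $\mu_1,\mu_2,D_0'$. The isogeny $\Psi:\mathcal E\to\mathcal E'$ is determined by
$$\chi_1'\circ\Psi=\chi_1^q,\qquad \chi_2'\circ\Psi=\chi_1^{-j}\chi_2^q. \tag{6}$$
We check in Section 4 that these objects are defined over $A$. Put $N=\ker\Psi$.

On the formal completion $\widehat{\mathcal E}$ we use, as in [A], the coordinates $X$ and $Y=Y_0+(D_0-D)/\lambda_2$. Thus $\chi_2=D+\lambda_2Y$. We do the same on $\widehat{\mathcal E}'$. In these coordinates $\Psi=(\psi_1,\psi_2)$, where
$$\psi_1=\frac{\chi_1^q-1}{\mu_1},\qquad \psi_2=\frac{\chi_1^{-j}\chi_2^q-D'(\psi_1)}{\mu_2}.$$

### The statement

Define endomorphisms of $W_A^2$ by
$$U=\begin{pmatrix}F^{(\lambda_1)}&-T_b\\0&F^{(\lambda_2)}\end{pmatrix},\qquad
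U'=\begin{pmatrix}F^{(\mu_1)}&-T_{b'}\\0&F^{(\mu_2)}\end{pmatrix},\qquad
\Upsilon=\begin{pmatrix}T_{a_1}&T_c\\0&T_{a_2}\end{pmatrix}.$$
For $x=(x_1,x_2)$, define series on $\widehat{\mathcal E}$ and $\widehat{\mathcal E}'$ by
$$E(x)=E_p(x_1,\lambda_1;X)\,E_p(x_2,\lambda_2;Y/D),\qquad E'(x)=E_p(x_1,\mu_1;X)\,E_p(x_2,\mu_2;Y/D').$$

**Theorem.**

**(a)** *There are a unique endomorphism $\Upsilon'$ of $W_A^2$ and a unique series $\Gamma_w\in1+(X,Y)A[w][[X,Y]]$ such that*
$$U\Upsilon=\Upsilon'U',\qquad E'(z)\circ\Psi=E(\Upsilon z)\,\Gamma_{U'z}. \tag{7}$$
*Moreover $\Gamma_{w+w'}=\Gamma_w\Gamma_{w'}$.*

**(b)** *Let $B$ be an $A$-algebra in which every $\nu_{i,k}$ is nilpotent. For a $B$-algebra $C$ put*
$$M(C)=\ker\bigl[\,\overline U:W^2(C)/\Upsilon W^2(C)\longrightarrow W^2(C)/\Upsilon'W^2(C)\,\bigr].$$
*Both quotient functors are represented by affine $2l$-space over $B$, the map $\Upsilon'$ is injective on $W^2(C)$, and $N_B\subset\widehat{\mathcal E}_B$. The rule*
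$$\phi:M(C)\longrightarrow\operatorname{Hom}(N_C,\mathbb G_{m,C}),\qquad \bar x\longmapsto \bigl(E(x)\,\Gamma_w\bigr)\big|_{N_C},\quad\text{where }Ux=\Upsilon'w,$$
*defines an isomorphism $M\simeq(N_B)^D$ of group schemes, and hence of fppf sheaves.*

**(c)** *The series $\Gamma_w$ is the correction factor defined by infinite products in [A, §5.1].*

Together these statements contain [A, Theorem 1.5]. Part (c) only matches our formula with Amano's and is not used in the proof of (b).

## 3. Three lemmas

Let $J\subset A$ be the ideal generated by all the $\nu_{i,k}$. Taking $k=l-1$ in (5) shows that $p\in J$.

**Lemma 1.** *For $0<r<q$, the element $\gamma_{i,r}=\binom qr\lambda_i^{r-q}$ lies in $J$. The vector $a_i$ determined by (5) lies in $W(A)$, and $a_i\equiv V^l[1]\pmod J$.*

*Proof.* Let $p^k$ be the exact power of $p$ dividing $r$. Then $p^{l-k}$ divides $\binom qr=\frac qr\binom{q-1}{r-1}$, so $\gamma_{i,r}$ is a multiple of $\nu_{i,k}\lambda_i^{r-p^k}$.

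Write $q=(n_0,n_1,\dots)$ in $W(\mathbb Z)$. The $k$-th coordinate of $a_i$ is $n_k\lambda_i^{p^k-q}$. The ghost equations $q=\sum_{m\le k}p^mn_m^{p^{k-m}}$ give $q\mid p^kn_k$ by induction. So for $k<l$ this coordinate is a multiple of $\nu_{i,k}$. For $k\ge l$, use $q=V^l[1]$ in $W(\mathbb F_p)$. ∎

Call an endomorphism of $W_R^n$ a *Frobenius operator* if it has the form $F-T$, where $F$ acts entrywise and $T$ is a matrix of operators $T_\alpha$ with $\alpha\in W(R)$. Since $T_{[\kappa]}$ is multiplication by $[\kappa]$, the maps $F^{(\lambda)}$, $U$ and $U'$ are Frobenius operators.

**Lemma 2 (cancellation).** *Let $P$ be a Frobenius operator over any base ring $R$. If $g\in R[x]$ and $g\circ P=0$, then $g=0$.*

*Proof.* Give each $k$-th Witt coordinate the weight $p^k$. The $k$-th coordinate of a sum or difference is homogeneous of weight $p^k$, and that of $F\xi$ is homogeneous of weight $p^{k+1}$. So the $k$-th coordinates of $Tx$ have weight at most $p^k$, and those of $Px$ differ from those of $Fx$ by terms of weight less than $p^{k+1}$.

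Suppose $g\ne0$, and let $g_d$ be its part of highest weight $d$. The part of weight $pd$ in $g\circ P$ is then $g_d\circ F$.

Over $\mathbb Z_{(p)}$, composition with $F$ is a linear map between the finite free modules of polynomials of weights $d$ and $pd$. It is injective modulo $p$, where $F$ raises each coordinate to the $p$-th power. It therefore has a left inverse and stays injective over $R$. Thus $g_d\circ F\ne0$. ∎

In the next lemma, $H$ is either $W^m$ or the multiplicative group of power series in finitely many variables with constant term $1$. In the second case, a homomorphism $W_R^n\to H$ is a series $h(x)$ with coefficients in $R[x]$ that turns sums into products.

**Lemma 3 (test vectors).** *Let $R$ be a domain of characteristic zero and $P$ a Frobenius operator on $W^n_R$. Let $e_1,\dots,e_n\in W^n(R)$ be killed by $P$, and suppose that $\Phi_0(e_1),\dots,\Phi_0(e_n)\in R^n$ are linearly independent. Then every homomorphism $h:W_R^n\to H$ that kills $e_1,\dots,e_n$ equals $h'\circ P$ for a homomorphism $h':W_R^n\to H$.*

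*Proof.* Over the fraction field $L$ of $R$, the ghost map or the logarithm identifies each of $W^n$ and $H$ with a product of copies of $\mathbb G_a$. Additive polynomials in characteristic zero are linear. So $h$ becomes a family of linear forms in the $\Phi_k(x_i)$.

Now $\Phi_k((Px)_i)$ equals $\Phi_{k+1}(x_i)$ plus a linear form in ghost components of index at most $k$. Eliminating the highest index repeatedly, we can write any linear form as $f(Px)+\ell(\Phi_0(x))$, where $f$ is linear in the ghost components and $\ell$ is a linear form on $L^n$. If the given form kills all the $e_i$, then $\ell=0$. Hence $h=h'\circ P$ for a homomorphism $h'$ over $L$.

Let $g\in L[x]$ be a Witt coordinate, or a power series coefficient, of $h'$. Choose $d\ne0$ in $R$ with $dg\in R[x]$. Since $g\circ P\in R[x]$, we have $(dg)\circ P=0$ over $R/dR$. Lemma 2 gives $dg\in dR[x]$, so $g\in R[x]$. ∎

## 4. Proof of (a)

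Uniqueness follows from Lemma 2. We prove existence.

### Lifting to characteristic zero

Map the ring $\mathbb Z_{(p)}[\Lambda_1^{\pm1},\Lambda_2^{\pm1},\mathsf u_0,\mathsf v_0,\mathsf u_1,\mathsf v_1,\dots]$ to $A[1/\lambda_1\lambda_2]$ by sending the indeterminates to $\lambda_1,\lambda_2$ and the coordinates of $u,v$. Let $R$ be the inverse image of the subring $A$.

Over the Laurent polynomial ring, equations (5) determine $\nu_{i,k},a_i,b,b',c$ uniquely. These solutions map to the given ones, so they are defined over $R$. Thus the data (5) come by base change from a domain $R$ of characteristic zero.

We apply Lemma 3 over $R$ and carry the resulting identities and congruences to $A$. They do not involve $D_0,D_0'$, which need not lift.

### The groups and the isogeny are integral

Put $X*\tilde X=X+\tilde X+\lambda_1X\tilde X$. The group law of $\widehat{\mathcal E}$ has first coordinate $X*\tilde X$ and second coordinate
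$$D(X)\tilde Y+D(\tilde X)Y+\lambda_2Y\tilde Y+\frac{D(X)D(\tilde X)-D(X*\tilde X)}{\lambda_2}.$$
The binomial theorem gives
$$\psi_1=X^q+\sum_{0<r<q}\gamma_{1,r}X^r,\qquad
\chi_1^j\psi_2=Y^q+\sum_{0<r<q}\gamma_{2,r}D^{q-r}Y^r+\frac{D^q-\chi_1^jD'(\psi_1)}{\mu_2}. \tag{8}$$
By Lemma 1, only the two fractions need checking. By (1) and (3), the series
$$\frac{E_p(\xi,\lambda_1;X)\,E_p(\xi,\lambda_1;\tilde X)}{E_p(\xi,\lambda_1;X*\tilde X)}\qquad\text{and}\qquad\frac{E_p(\xi,\mu_1;\psi_1)}{E_p(T_{a_1}\xi,\lambda_1;X)}$$
equal $1$ at $\xi=[\lambda_1]$ and $\xi=[\mu_1]$ respectively. By Lemma 3 with $n=1$, they factor through $F^{(\lambda_1)}$ and $F^{(\mu_1)}$ respectively. Put $\xi=u$ in the first and $\xi=v$ in the second. Then (5) gives
$$D(X)D(\tilde X)\equiv D(X*\tilde X)\pmod{\lambda_2},\qquad D'(\psi_1)\equiv\chi_1^{-j}D^q\pmod{\mu_2},$$
as required. The law of $\widehat{\mathcal E}'$ is treated in the same way.

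Over $A$, these congruences also hold for $D_0,D_0'$. So the same formulas, with $D_0,D_0',Y_0$ in place of $D,D',Y$, define $\mathcal E$, $\mathcal E'$ and $\Psi$ over $A$. Inverses are found by solving linear equations with the unit coefficients $\chi_i$ or $\chi_i'$. The group axioms and the homomorphism property can be checked after inverting $\lambda_1\lambda_2$, where both groups are $\mathbb G_m^2$.

### Two test vectors

Put
$$e_1=([\lambda_1],0),\quad e_2=(u,[\lambda_2]),\qquad e_1'=([\mu_1],0),\quad e_2'=(v,[\mu_2]).$$
By (1), (3) and (5),
$$\begin{gathered}
Ue_i=0,\qquad U'e_i'=0,\qquad E(e_i)=\chi_i,\qquad E'(e_i')=\chi_i',\\
\Upsilon e_1'=qe_1,\qquad \Upsilon e_2'=qe_2-je_1.
\end{gathered}\tag{9}$$
The vectors $\Phi_0(e_1)=(\lambda_1,0)$ and $\Phi_0(e_2)=(u_0,\lambda_2)$ are independent, and likewise for $e_1',e_2'$.

By (9) and (6), the homomorphisms
$$z\longmapsto U\Upsilon z\qquad\text{and}\qquad z\longmapsto\frac{E'(z)\circ\Psi}{E(\Upsilon z)}$$
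kill $e_1'$ and $e_2'$. By Lemma 3 they factor through $U'$. This proves (a). ∎

We record one more application. For a series $f$ on $\widehat{\mathcal E}$ with constant term $1$, put $\delta f(g,g')=f(g)f(g')/f(gg')$. Since the $\chi_i$ are characters, $x\mapsto\delta E(x)$ kills $e_1$ and $e_2$. So there is a series $Z(w)$ with coefficients in $A[w]$ such that
$$\delta E(x)=Z(Ux). \tag{10}$$

## 5. Proof of (b)

**Lemma 4.** *The map $\Upsilon'$ has the form $\begin{pmatrix}S_1&S_{12}\\0&S_2\end{pmatrix}$. Over $A/J$ we have*
$$T_{a_i}=S_i=V^l,\qquad \Gamma_{(w_1,0)}=1,\qquad \Gamma_w(0,Y)=1.$$

*Proof.* Compare entries in $U\Upsilon=\Upsilon'U'$. The lower left entry $S_{21}$ of $\Upsilon'$ satisfies $S_{21}F^{(\mu_1)}=0$, so it vanishes by Lemma 2. The diagonal entries then satisfy $S_iF^{(\mu_i)}=F^{(\lambda_i)}T_{a_i}$.

Now work over the $\mathbb F_p$-algebra $A/J$. Lemma 1 gives $T_{a_i}=V^l$. Since $FV=VF$ and $[\kappa]V=V[\kappa^p]$, we have $F^{(\lambda_i)}V^l=V^lF^{(\mu_i)}$. Lemma 2 gives $S_i=V^l$.

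By (8), $\psi_1=X^q$ and $\psi_2(0,Y)=Y^q$. By (3), $E_p(\xi,\mu_i;X^q)=E_p(V^l\xi,\lambda_i;X)$. So setting $z_2=0$ in (7) gives $\Gamma_{(F^{(\mu_1)}z_1,0)}=1$, and setting $X=0$ in (7) gives $\Gamma_{U'z}(0,Y)=1$. Apply Lemma 2 to each coefficient. ∎

From now on we work over $B$. The ideal $I=JB$ is nilpotent, being generated by finitely many nilpotent elements. We use the following form of Nakayama's lemma, which needs no finiteness assumption.

**(N)** *A $B$-linear map with free target is bijective if it is bijective modulo $I$.*

Indeed, its cokernel $Q$ satisfies $Q=IQ$, so $Q=0$. The map then splits, so its kernel $K$ satisfies $K=IK$, and $K=0$.

### Step 1. $N$ is finite free of rank $q^2$

By (8), written with $D_0,D_0',Y_0$, the equations of $N$ are
$$X^q+\sum_{0<r<q}\gamma_{1,r}X^r=0,\qquad Y_0^q+\sum_{0<r<q}\gamma_{2,r}D_0^{q-r}Y_0^r+Xf=0,$$
for some $f\in A[X,\chi_1^{-1}]$. The first implies $\chi_1^q=1$, and the second then implies $\chi_2^q=\chi_1^j$. So inverting $\chi_1$ and $\chi_2$ is superfluous, and $\mathcal O(N)$ has the basis $X^mY_0^n$ with $0\le m,n<q$.

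In $\mathcal O(N_B)$ we have $X^q\in(I)$ and $Y_0^q\in(I,X)$. Thus $X$ and $Y_0$ are nilpotent. This means that $N_B\subset\widehat{\mathcal E}_B$, so power series can be restricted to $N_B$.

Note that $Y\equiv Y_0\pmod X$. So for a $B/I$-algebra $C$ the equations give
$$C[X]/(X^q)\subset\mathcal O(N_C),\qquad \mathcal O(N_C)/(X)=C[Y]/(Y^q). \tag{11}$$

### Step 2. $M$ is finite free of rank $q^2$

Identify $\mathbb A^l$ with the scheme of *short* Witt vectors $s=(s_0,\dots,s_{l-1},0,0,\dots)$. Let $T$ be one of $T_{a_1},T_{a_2},S_1,S_2$, and consider
$$\mathbb A^l\times W\longrightarrow W,\qquad (s,\xi)\longmapsto s+T\xi .$$
By Lemma 4, modulo $I$ this is the isomorphism $(s,\xi)\mapsto(s_0,\dots,s_{l-1},\xi_0,\xi_1,\dots)$. By (N), applied to coordinate rings, it is an isomorphism over $B$.

Both $\Upsilon$ and $\Upsilon'$ are triangular. Solving for the second entry and then the first, we see that
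$$(s,t,z)\mapsto(s,t)+\Upsilon z\qquad\text{and}\qquad(s,t,w)\mapsto(s,t)+\Upsilon'w$$
are isomorphisms $\mathbb A^{2l}\times W^2\to W^2$. Hence $\Upsilon'$ is injective, and each class in either quotient has a unique representative consisting of two short vectors. Both quotients are thus represented by $\mathbb A^{2l}$.

In these coordinates $\overline U$ is the morphism $(s,t)\mapsto(s',t')$ defined by $U(s,t)=(s',t')+\Upsilon'w$. Modulo $I$ this equation reads
$$F^{(\lambda_2)}t=t'+V^lw_2,\qquad F^{(\lambda_1)}s-T_bt-S_{12}w_2=s'+V^lw_1 .$$
The first equation shows that $w_2$ depends only on $t$. Also, the $k$-th coordinate of $\xi-\eta$ is $\xi_k-\eta_k$ plus a polynomial in earlier coordinates. So modulo $I$, for $0\le k<l$,
$$\begin{aligned}
t_k'&=t_k^p-\lambda_2^{(p-1)p^k}t_k+(\text{a polynomial in }t_0,\dots,t_{k-1}),\\
s_k'&=s_k^p-\lambda_1^{(p-1)p^k}s_k+(\text{a polynomial in }t_0,\dots,t_{l-1},s_0,\dots,s_{k-1}).
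\end{aligned}$$

Thus $(B/I)[s,t]$ is obtained from $(B/I)[s',t']$ by successively adjoining roots of $2l$ monic polynomials of degree $p$. The $p^{2l}$ monomials in the $s_k,t_k$ with all exponents less than $p$ therefore form a basis.

The same monomials define a map $B[s',t']^{\oplus p^{2l}}\to B[s,t]$, and it is bijective by (N). So $\overline U$ is finite free of rank $p^{2l}=q^2$. Its fibre $M$ over the origin is then finite free of rank $q^2$ over $B$.

### Step 3. $\phi$ is a well-defined homomorphism

Since $\Psi$ vanishes on $N$, (7) gives
$$E(\Upsilon z)\,\Gamma_{U'z}=1\quad\text{on }N_B. \tag{12}$$
Let $\theta(w)\in\mathcal O(N_B\times N_B)[w]$ be the restriction of $Z(\Upsilon'w)\,\delta\Gamma_w$. By (7), (10) and (12),
$$\theta(U'z)=Z(U\Upsilon z)\,\delta\Gamma_{U'z}=\delta\bigl(E(\Upsilon z)\Gamma_{U'z}\bigr)=1 .$$
Lemma 2, over the ring $\mathcal O(N_B\times N_B)$, gives $\theta=1$.

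Let $\bar x\in M(C)$. By Step 2 there is a unique $w$ with $Ux=\Upsilon'w$. On $N_C\times N_C$ we have
$$\delta\bigl(E(x)\Gamma_w\bigr)=Z(Ux)\,\delta\Gamma_w=\theta(w)=1 .$$
So $E(x)\Gamma_w$ restricts to a character of $N_C$.

Replacing $x$ by $x+\Upsilon z$ replaces $w$ by $w+U'z$. By (12), this does not change the character. Finally, $E$ and $\Gamma$ turn sums into products and commute with base change. Hence $\phi:M\to(N_B)^D$ is a homomorphism of group schemes.

### Step 4. $\phi$ is injective modulo $I$

Let $C$ be a $B/I$-algebra. Let $x=(s,t)$, with $s$ and $t$ short, represent an element of $M(C)$ killed by $\phi$. Thus $Ux=\Upsilon'w$ and
$$E_p(s,\lambda_1;X)\,E_p(t,\lambda_2;Y/D)\,\Gamma_w=1\quad\text{in }\mathcal O(N_C).$$

Set $X=0$. By Lemma 4 and (11), we get $E_p(t,\lambda_2;Y)\equiv1\pmod{Y^q}$. So $t=0$ by (4).

Then $V^lw_2=F^{(\lambda_2)}t=0$. Hence $w_2=0$, and $\Gamma_w=1$ by Lemma 4. By (11), what remains is $E_p(s,\lambda_1;X)\equiv1\pmod{X^q}$. So $s=0$ by (4).

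### Step 5. Conclusion

The coordinate ring of $(N_B)^D$ is the linear dual of $\mathcal O(N_B)$. By Steps 1 and 2,
$$\phi^*:\mathcal O\bigl((N_B)^D\bigr)\longrightarrow\mathcal O(M)$$
is a map between free $B$-modules of rank $q^2$.

Over $B/I$, the morphism $\phi$ is finite, and it is a monomorphism by Step 4. It is therefore a closed immersion. So $\phi^*$ is surjective modulo $I$, and hence bijective modulo $I$ because the ranks agree. By (N), $\phi^*$ is bijective. This proves (b). ∎

## 6. Proof of (c)

We recall the definition in [A, §5.1]. Put $\tilde p^{\,r}\alpha=V^r(\alpha_0^{p^r},\alpha_1^{p^r},\dots)$. For a sequence $K=(K_r)_{r\ge0}$ of series with constant term $1$ that tends to $1$, put
$$G(\eta,\mu;K)=\prod_{r\ge1}\left(\frac{1+(K_0-1)^{p^r}}{K_r}\right)^{\Phi_{r-1}(\eta)/(p^r\mu^{p^r})}.$$
This turns sums in $\eta$ into products. Amano's correction factor is $G_1(w_1)G_2(w_2)$, where $G_i(\eta)=G(\eta,\mu_i;K^{(i)})$ and
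$$\begin{aligned}
K^{(1)}_r&=E_p\bigl(\tilde p^{\,r}(\mu_1.a_1),\lambda_1;X\bigr),\\
K^{(2)}_r&=\frac{E_p\bigl(\tilde p^{\,r}(\mu_2.c),\lambda_1;X\bigr)\,E_p\bigl(\tilde p^{\,r}(\mu_2.a_2),\lambda_2;Y/D\bigr)}{G_1\bigl(\tilde p^{\,r}(\mu_2.b')\bigr)}.
\end{aligned}$$

These products are formed in characteristic zero with generic parameters and then specialized to $A$. The specialization factors through the domain $R$ of Section 4, in which $p,\lambda_1,\lambda_2$ are nonzero. So it suffices to prove $\Gamma_w=G_1(w_1)G_2(w_2)$ over the fraction field $L$ of $R$. This equality also shows that the product has coefficients in $R[w]$.

For $\mu\in L^\times$ put $\epsilon_r=V^r[\mu^{p^r}]$. Then $\Phi_m(\epsilon_r)$ is $p^r\mu^{p^m}$ for $m\ge r$ and $0$ otherwise. Hence $\beta_m^\mu(\epsilon_r)$ is $1$ for $m=r$ and $0$ otherwise.

The $\beta_m^\mu$ form a basis of the linear forms in the ghost components. Taking logarithms, we see that every homomorphism $h$ from $W_L$ to power series satisfies
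$$h(\xi)=\prod_{r\ge0}K_r^{\beta_r^\mu(\xi)},\qquad\text{where }K_r=h(\epsilon_r).$$
Comparing with (2) gives
$$E_p\bigl(\xi,\mu;(K_0-1)/\mu\bigr)=h(\xi)\,G(F^{(\mu)}\xi,\mu;K). \tag{13}$$

We have $T_\alpha\epsilon_r=\sum_kV^{k+r}[(\mu\alpha_k)^{p^r}]=\tilde p^{\,r}(\mu.\alpha)$. So $K^{(i)}$ is the sequence attached to $\mu=\mu_i$ and $h=h_i$, where
$$h_1(\xi)=E(\Upsilon(\xi,0)),\qquad h_2(\xi)=E(\Upsilon(0,\xi))/G_1(T_{b'}\xi).$$

Since $K_0^{(1)}=\chi_1^q$, formula (13) gives
$$E_p(z_1,\mu_1;\psi_1)=E(\Upsilon(z_1,0))\,G_1(F^{(\mu_1)}z_1). \tag{14}$$
At $z_1=v$ this says $D'(\psi_1)=E(\Upsilon(v,0))\,G_1(\mu_2.b')$. Using (9), we get
$$K_0^{(2)}=\frac{E(\Upsilon e_2')}{D'(\psi_1)}=\frac{\chi_1^{-j}\chi_2^q}{D'(\psi_1)}=1+\mu_2\frac{\psi_2}{D'(\psi_1)} .$$
So (13) also gives
$$E_p\bigl(z_2,\mu_2;\psi_2/D'(\psi_1)\bigr)=E(\Upsilon(0,z_2))\,G_1(-T_{b'}z_2)\,G_2(F^{(\mu_2)}z_2). \tag{15}$$

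The product of (14) and (15) is
$$E'(z)\circ\Psi=E(\Upsilon z)\,G_1\bigl((U'z)_1\bigr)\,G_2\bigl((U'z)_2\bigr).$$
By (7) and Lemma 2, $\Gamma_w=G_1(w_1)G_2(w_2)$. ∎
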